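\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bGa}{\boldsymbol{\Gamma}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
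\theoremstyle{definition}
\newtheorem{remark}{\textbf{Remark}}

\allowdisplaybreaks

\begin{document}

\title[A Jacobi-Haantjes theorem for partial separability]{A Jacobi-Haantjes theorem for partial separability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reyes, Tempesta and Tondo proved that the potentials of a Haantjes chain on a possibly non-semisimple symplectic-Haantjes manifold are in partial involution. We strengthen this to a necessary and sufficient condition for partial separability. A family of commuting functions admits separation equations, with any number of variables and of equations in each block, if and only if it is a chain for an adapted algebra of operators whose generalized Nijenhuis torsion of level three vanishes.

The level three is optimal, and we determine all types of separation for which Haantjes operators suffice. We also characterize the completely integrable systems that have a Haantjes chain: each addend of their complete integral solves a system of Monge-Amp\`ere equations that does not contain the separation constants. A quadratically integrable free motion in Euclidean space is partially separable and violates this condition.
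\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: partially separable systems}

\subsection{Background}
Let $H_1,\ldots,H_m$ be independent functions in involution on a phase space of dimension $2n$. Suppose that the canonical coordinates are grouped into $v$ blocks $(\bs q^a,\bs p_a)$, the $a$-th block having $\sigma_a$ degrees of freedom. The family is \textit{partially separable} when its level sets $H_\alpha=h_\alpha$ are cut out by equations
\begin{equation}\label{eq:intro}
\phi_{a,j}(\bs q^a,\bs p_a;h_1,\ldots,h_m)=0,\qquad a=1,\ldots,v,\quad j=1,\ldots,r_a,
\end{equation}
each involving a single block. The Hamilton-Jacobi (HJ) equations then decouple into $v$ smaller systems. Total separation is the case $\sigma_a=r_a=1$. Larger blocks go back to Di Pirro \cite{DiPirro} and St\"ackel \cite{Stackel}; a modern Riemannian treatment is due to Chanu and Rastelli \cite{CR}.

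Total separability has well-known tensorial descriptions. Falqui and Pedroni \cite{FP} expressed it as the invariance of a Lagrangian foliation under a recursion operator. Tempesta and Tondo \cite{TTAMPA} replaced that operator by an algebra of Haantjes operators compatible with the symplectic form, thereby introducing the symplectic-Haantjes, or $\omega\HH$, manifolds. The Jacobi-Haantjes theorem \cite{RTTCNS} states that total separability is equivalent to the existence of a chain $\bK_\alpha^T\rd H=\rd H_\alpha$ for a \textit{semisimple} algebra of rank $n$. The recent applications \cite{KL,AT} use it in this form.

The non-semisimple case was taken up by Reyes, Tempesta and Tondo in \cite{RTT}. Their main result \cite[Theorem 6]{RTT} says that the potentials of a Haantjes chain of length $m\leq n$ are in \textit{$\mathcal P$-involution} in Darboux-Haantjes (DH) coordinates: the contribution of each block to $\{H_\alpha,H_\beta\}$ vanishes separately. Three points are left unsettled there. The DH coordinates are constructed under an additional integrability hypothesis on the joint eigen-distributions. The passage from $\mathcal P$-involution to separation is made for $m=n$, and the types $1<r_a<\sigma_a$ are postponed. Finally, a converse is obtained only in the semisimple setting.

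Two later works of Bolsinov, Konyaev and Matveev are close to our subject. In \cite{BKMStackel} they solve the Eisenhart-St\"ackel problem for non-diagonalizable Killing tensors, that is, for integrals quadratic in the momenta. In \cite{BKM} they describe the $\mathrm{gl}$-regular Haantjes operators and prove a splitting theorem for a single operator with a vanishing generalized Nijenhuis torsion, extending \cite{TTCMP}. Operators compatible with a symplectic form are never $\mathrm{gl}$-regular, but the splitting theorem applies to them, and we shall use it.

\subsection{Main results}
Our aim is to find the exact relation between chains and partial separability, for all types $(\sigma_a,r_a)$.

We first strengthen the conclusion of \cite[Theorem 6]{RTT} and weaken its hypotheses (Theorem \ref{th:direct}). A chain of any length yields the separation equations \eqref{eq:intro} and an additively separated complete integral. For $m<n$, separation equations are strictly more than $\mathcal P$-involution. The result holds near every point, with no assumption on the spectrum or on the eigen-distributions, and with a torsion of any level in place of the Haantjes torsion, which is the one of level two.

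The main result is the converse (Theorem \ref{th:JH}). \textit{A family is partially separable if and only if it is a chain for an adapted algebra of level three.} The operators are given by an explicit formula.

One would like the same statement with Haantjes operators, but it is false. Theorem \ref{th:optimal} shows that level two suffices for all families of a given type precisely when $v=1$ or all $r_a=1$. For $m=n$ we then identify the systems that do have a Haantjes chain (Theorem \ref{th:MA}). The Haantjes condition forces each addend $W_a(\bs q^a;\bs h)$ of the complete integral to solve Monge-Amp\`ere equations which are \textit{the same for all values of $\bs h$}; conversely, such equations, coming from Haantjes algebras on the single blocks, produce a chain. In particular, a generic partially separable system with $m=n$ and $1<v<n$ has no Haantjes chain adapted to its blocks. For algebras whose nilpotent elements have square zero, as in the Calogero example of \cite{RTT}, the criterion involves no torsion condition at all (Corollary \ref{cor:Lambda}).

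The article is organized as follows. Section \ref{sec:2} contains the preliminaries and the construction of DH coordinates. Section \ref{sec:3} treats separation equations and complete integrals. The Jacobi-Haantjes theorem for partial separability is proved in Section \ref{sec:4}, and level two is analysed in Section \ref{sec:5}. Section \ref{sec:6} gives two examples, and Section \ref{sec:7} states what remains open. The torsion computations are in Appendix \ref{ap:A}.

\section{Preliminaries on the generalized Haantjes geometry}\label{sec:2}

\subsection{Basic notions}
All objects are real and smooth. In local statements, neighbourhoods are taken to be products of convex coordinate domains.

\begin{definition}[\cite{KS,TTCMP}]
Let $\bK$ be an operator field. Its generalized Nijenhuis torsions are defined by $\tau^{(0)}_{\bK}(X,Y)=[X,Y]$ and
\[
\tau^{(\ell+1)}_{\bK}(X,Y)=\bK^2\tau^{(\ell)}_{\bK}(X,Y)+\tau^{(\ell)}_{\bK}(\bK X,\bK Y)-\bK\big(\tau^{(\ell)}_{\bK}(\bK X,Y)+\tau^{(\ell)}_{\bK}(X,\bK Y)\big).
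\]
The operator is of level $\ell\geq1$ if $\tau^{(\ell)}_{\bK}=0$. The operators of level two are the Haantjes operators.
\end{definition}

In a chart, $\partial_Y\bK$ denotes the derivative of the matrix of $\bK$ in the direction $Y$, and $\ad_{\bK}=[\bK,\,\cdot\,]$. On a product $M_1\times\cdots\times M_v$ we use product charts. A \textit{slice} is a copy of $M_a$ obtained by fixing the other variables. Parts (a) and (b) of the next lemma are the splitting theorem of \cite[Theorem 1.3 and the remark after it]{BKM}; see \cite{TTCMP} for (a) in the case of a real spectrum. All four parts are proved in Appendix \ref{ap:A}.

\begin{lemma}\label{lm:torsion}
Let $\bK$ be an operator field.

\textup{(a)} Suppose that $\bK$ is of some level $\ell$. Let $\bPi$ be a projector field commuting with $\bK$, such that the spectra of $\bK$ on the image and on the kernel of $\bPi$ are disjoint. Then $\ker\bPi$ is integrable.

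\textup{(b)} Suppose that $\bK=\bigoplus_a\bK^{(a)}$ is block-diagonal on a product. If each $\bK^{(a)}$ is a Haantjes operator on every slice and
\begin{equation}\label{eq:transv}
[\bK^{(a)},\partial_Y\bK^{(a)}]=0\qquad\text{for all $a$ and all $Y$ tangent to the factors $M_b$, $b\neq a$,}
\end{equation}
then $\bK$ is a Haantjes operator. Conversely, if $\bK$ is a Haantjes operator, so are its blocks on the slices, and \eqref{eq:transv} holds wherever the blocks have pairwise disjoint spectra.

\textup{(c)} If $\bK=\lambda\bI+\bN$, with $\lambda$ a function and $\bN^2=0$, then $\bK$ is a Haantjes operator.

\textup{(d)} If in some chart $\ad_{\bK}^2(\partial_Y\bK)=0$ for all $Y$, then $\bK$ is of level three.
\end{lemma}

\subsection{Symplectic-Haantjes manifolds and chains}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$. Our conventions are $\omega=\sum\rd p_i\wedge\rd q^i$ and $\omega(\,\cdot\,,X_H)=\rd H$. An operator is \textit{compatible} with $\omega$ if $\omega(\bK X,Y)=\omega(X,\bK Y)$. Products of commuting compatible operators are compatible, and every compatible operator satisfies
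\begin{equation}\label{eq:alt}
\omega(\bK X,X)=0 .
\end{equation}

\begin{definition}[cf.\ \cite{TTAMPA,RTTJNS}]
An $\omega\HH$ structure of class $m$ and level $\ell$ is the module $\HH$ of sections of a rank $m$ subbundle of $\mathrm{End}(TM)$, such that each fibre $\HH_x$ is a commutative algebra of compatible operators and each $\bK\in\HH$ is of level $\ell$. For $\ell=2$ we call it a Haantjes structure.

A function $H$ generates the chain $(H_1,\ldots,H_m)$ if the forms $\rd H_\alpha$ are pointwise independent and $\bK_\alpha^T\rd H=\rd H_\alpha$ for some basis $\bK_1,\ldots,\bK_m$ of $\HH$.
\end{definition}

For a family of independent functions we put
\[
\mathcal D^\circ=\Span\{\rd H_1,\ldots,\rd H_m\},\qquad \LL=\Span\{X_{H_1},\ldots,X_{H_m}\}.
\]
By compatibility, the chain equations read $\bK_\alpha X_H=X_{H_\alpha}$. Thus $H$ generates the chain if and only if
\begin{equation}\label{eq:chain}
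\HH_x\longrightarrow\LL_x,\qquad \bK\longmapsto\bK X_H,\qquad\text{is an isomorphism for every }x .
\end{equation}
In that case $\LL$ is invariant under $\HH$, and $\HH_x$ acts faithfully on $\LL_x$. Also $\LL$ is isotropic, since $\omega(\bK_\alpha X_H,\bK_\beta X_H)=\omega(\bK_\beta\bK_\alpha X_H,X_H)=0$ by \eqref{eq:alt}.

\subsection{Darboux-Haantjes coordinates}
A \textit{symplectic splitting} is a decomposition of an open subset of $M$ as a product of symplectic manifolds $(M_a,\omega_a)$, $\dim M_a=2\sigma_a$, with $\omega=\sum_a\omega_a$. We denote by $\VV_a$ the distribution tangent to the $a$-th factor, by $\bPi_a$ the projector onto it, and by $(\bs q^a,\bs p_a)$ Darboux coordinates on $M_a$. A structure $\HH$ is \textit{adapted} to the splitting if it contains all the $\bPi_a$.

The operators of an adapted structure are block-diagonal, so that $(\bs q^a,\bs p_a)$ are DH coordinates. By adding to $\bK$ a constant combination of the $\bPi_a$, we can make the spectra of its blocks disjoint at any given point. Hence \textit{all operators of an adapted Haantjes structure satisfy \eqref{eq:transv}}.

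\begin{proposition}\label{pr:DH}
Let $\HH$ be an $\omega\HH$ structure of any level, and let $x_0$ be any point of $M$. Let $T_{x_0}M=\bigoplus_aV_a$ be the decomposition into joint generalized eigenspaces of $\HH_{x_0}$, complex conjugate ones being grouped together. Near $x_0$ there is a symplectic splitting with $\VV_a(x_0)=V_a$ and $\bPi_a(x)\in\HH_x+\R\bI$ for all $x$.
\end{proposition}

\begin{proof}
The joint eigenvalues are finitely many distinct linear maps $\HH_{x_0}\to\mathbb C$. We may therefore choose $\bK\in\HH$ such that they take distinct values on $\bK(x_0)$. The spectra of $\bK(x_0)$ on the spaces $V_a$ are then pairwise disjoint. The Riesz projectors $\bPi_a$ associated with these groups of eigenvalues are real and smooth near $x_0$, and at each point they are polynomials in $\bK$. In particular they are compatible and belong to $\HH_x+\R\bI$.

By Lemma \ref{lm:torsion}(a), $\ker\bPi_a$ is the tangent distribution to the fibres of a local submersion $x_a$. Since $\bigcap_a\ker\bPi_a=0$, the map $(x_1,\ldots,x_v)$ is a chart, and the image $\VV_a$ of $\bPi_a$ is spanned by the coordinate fields of $x_a$. Compatibility gives $\omega(\VV_a,\VV_b)=0$ for $a\neq b$. Evaluating $\rd\omega=0$ on two coordinate fields of $x_a$ and one of $x_b$, we find that $\omega|_{\VV_a}$ does not depend on $x_b$.
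\end{proof}

Where the joint eigenvalues are real and have constant multiplicities, the $\VV_a$ are the distributions used in \cite{RTT}. For an algebra, the pairwise integrability required in \cite[Proposition 4]{RTT} thus holds automatically.

\section{Partial separability}\label{sec:3}

\subsection{Main definition}
We follow \cite[Definition 8]{RTT}, except that the trivial values $v=1$ and $r_a=0$ are not excluded.

\begin{definition}
Fix a symplectic splitting. A family $(H_1,\ldots,H_m)$ of independent functions in involution is partially separable of type $(\sigma_a,r_a)_{a=1}^v$, where $\sum_a r_a=m$, if near every point there are $\R^{r_a}$-valued functions $\bs\phi_a(\bs q^a,\bs p_a;\bs h)$ such that
\begin{equation}\label{eq:GSE}
\bs\phi_a(\bs q^a,\bs p_a;H_1,\ldots,H_m)=0,\quad a=1,\ldots,v,\qquad \det\Big[\frac{\partial\bs\phi}{\partial\bs h}\Big]\neq0 .
\end{equation}
\end{definition}

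The following criterion is the block version of the one in \cite{FP}. We write $\bs p_a=(\bs p_a',\bs p_a'')$, where $\bs p'_a$ consists of the first $r_a$ momenta of the block, and we divide $\bs q^a$ in the same way.

\begin{proposition}\label{pr:inv}
A family of independent functions in involution is partially separable if and only if $\bPi_a\LL\subseteq\LL$ for all $a$. In that case $\LL_a:=\bPi_a\LL$ has rank $r_a$. Near any point, after a linear canonical change in each block, the equations $H_\alpha=h_\alpha$ are equivalent to
\begin{equation}\label{eq:solved}
\bs p_a'=\bs\psi_a(\bs q^a,\bs p_a'';\bs h),\quad a=1,\ldots,v,\qquad \det\Big[\frac{\partial\bs\psi}{\partial\bs h}\Big]\neq0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\bPi_a$ is compatible, $\bPi_a\LL\subseteq\LL$ is equivalent to $\bPi_a^T\mathcal D^\circ\subseteq\mathcal D^\circ$. Differentiating \eqref{eq:GSE}, we see that the differentials of the $\phi_{a,j}$, taken at fixed $\bs h$, form a basis of $\mathcal D^\circ$. Each of them involves a single block. This proves the invariance and the value of the ranks.

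Conversely, let $\LL=\bigoplus_a\LL_a$. The ranks $r_a$ of the $\LL_a$ are lower semicontinuous and have a constant sum, so they are locally constant. As $\LL_a(x_0)$ is isotropic, a linear canonical change brings it to $\Span\{\partial/\partial q^{a,j}:j\leq r_a\}$. Then $[\partial\bs H/\partial\bs p']$ is invertible, and we can solve $\bs H=\bs h$ in the form $\bs p'=\bs\psi(\bs q,\bs p'';\bs h)$, with $[\partial\bs\psi/\partial\bs h]$ invertible.

The forms $\theta_{a,j}=\rd p_{a,j}-\rd\psi_{a,j}$, $j\leq r_a$, computed at fixed $\bs h$, belong to $\mathcal D^\circ$. An element of $\mathcal D^\circ$ is determined by its $\rd\bs p'$-components, and $\bPi_a^T\theta_{a,j}\in\mathcal D^\circ$ has the same such components as $\theta_{a,j}$. Hence the two forms coincide, which means that $\bs\psi_a$ does not depend on the other blocks.
\end{proof}

\subsection{Separated complete integrals}
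For $m<n$ the missing constants can be found block by block, by the classical method of characteristics.

\begin{proposition}\label{pr:W}
In the coordinates of \eqref{eq:solved}, the HJ equations $H_\alpha(\bs q,\partial W/\partial\bs q)=h_\alpha$ of a partially separable family have a local solution
\begin{equation}\label{eq:W}
W=\sum_{a=1}^vW_a(\bs q^a;\bs h,\bs c_a),\qquad\bs c_a\in\R^{\sigma_a-r_a},\qquad\det\Big[\frac{\partial^2W}{\partial\bs q\,\partial(\bs h,\bs c)}\Big]\neq0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\bs h$ and consider the functions $\phi_{a,j}=p_{a,j}-\psi_{a,j}$ on $M_a$. On the level set $\bs H=\bs h$ their Hamiltonian fields belong to the isotropic distribution $\LL$, so their Poisson brackets vanish there. These brackets depend only on $(\bs q^a,\bs p_a'')$, which are free variables on the level set. Hence they vanish identically, and the flows of the $\phi_{a,j}$ commute.

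Let $\Sigma\subset\{\bs\phi_a=0\}$ be the submanifold on which $q^{a,1},\ldots,q^{a,r_a}$ have their values at the base point $x_0$, and $\bs p_a''=\bs c_a$. It is isotropic and is parametrized by the remaining $\sigma_a-r_a$ coordinates $q^{a,j}$. Since $X_{\phi_{a,j}}(q^{a,i})=\delta_{ij}$ for $i,j\leq r_a$, the flows sweep out from $\Sigma$ a Lagrangian submanifold of $\{\bs\phi_a=0\}$ that projects diffeomorphically onto the $\bs q^a$-space. It is therefore the graph of the differential of a function $W_a$, which depends smoothly on $(\bs h,\bs c_a)$. At $\bs q=\bs q(x_0)$ we have $(\bs p',\bs p'')=(\bs\psi(\bs q,\bs c;\bs h),\bs c)$, and the Jacobian of this expression with respect to $(\bs h,\bs c)$ is nonzero.
\end{proof}

\section{Non-semisimple algebras and the Jacobi-Haantjes theorem}\label{sec:4}

\subsection{From chains to separation equations}

\begin{theorem}[Separation]\label{th:direct}
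Let $(H_1,\ldots,H_m)$, $m\leq n$, be a chain for an $\omega\HH$ structure of any level. Consider a symplectic splitting with $\bPi_a(x)\in\HH_x+\R\bI$, such as the one that Proposition \ref{pr:DH} provides near each point of $M$. Then the family is partially separable, with $r_a=\rank(\bPi_a\HH)$. Its HJ equations have a complete integral of the form \eqref{eq:W}, and it is in $\mathcal P$-involution.
\end{theorem}

\begin{proof}
By \eqref{eq:chain}, $\LL$ is isotropic and invariant under $\HH_x+\R\bI$, hence under the $\bPi_a$. So Propositions \ref{pr:inv} and \ref{pr:W} apply. We have $\bPi_a\HH\subseteq\HH$, and \eqref{eq:chain} maps $\bPi_a\HH$ isomorphically onto $\LL_a$. Finally, the contribution of the $a$-th block to $\{H_\alpha,H_\beta\}$ is, up to sign, $\omega(\bPi_aX_{H_\alpha},\bPi_aX_{H_\beta})$. It vanishes because $\LL_a$ is isotropic.
\end{proof}

\begin{remark}
For $m<n$, $\mathcal P$-involution does not imply partial separability. The functions $p_1+p_3$ and $p_2+p_4$ are in $\mathcal P$-involution for the blocks $\{1,2\}$ and $\{3,4\}$, but their distribution $\LL$ is not invariant under the projectors.
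\end{remark}

\subsection{From separation equations to chains}
We come to the main result. It holds on the whole domain of the splitting.

\begin{theorem}[Jacobi-Haantjes for partial separability]\label{th:JH}
Fix a symplectic splitting, independent functions $H_1,\ldots,H_m$, and a function $H$. The following conditions are equivalent.

\textup{(i)} The family $(H_1,\ldots,H_m)$ is in involution and partially separable, $\rd H\in\mathcal D^\circ$, and none of the fields $X_a:=\bPi_aX_H$ has a zero.

\textup{(ii)} $H$ generates the chain $(H_1,\ldots,H_m)$ for an adapted $\omega\HH$ structure of level three.

\textup{(iii)} $H$ generates the chain $(H_1,\ldots,H_m)$ for an adapted $\omega\HH$ structure of some level.
\end{theorem}

The conditions on $H$ in (i) concern only the choice of the generator. When all $r_a\geq1$, they hold near a given point for a generic linear combination of the $H_\alpha$.

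\begin{proof}
Clearly (ii) implies (iii). If (iii) holds, the family is partially separable by Theorem \ref{th:direct}. Since $\bI\in\HH$ and $0\neq\bPi_a\in\HH$, condition \eqref{eq:chain} gives $X_H\in\LL$ and $X_a\neq0$.

Assume (i), so that $X_a\in\LL_a$ by Proposition \ref{pr:inv}. Choose a section $\xi_a$ of $\VV_a$ with $\omega(\xi_a,X_a)=1$; a global one exists by a partition of unity. Put
\[
\mathcal E_a=\{u\in\LL_a:\omega(\xi_a,u)=0\},\qquad\text{so that}\quad\LL_a=\R X_a\oplus\mathcal E_a .
\]
For $u\in\mathcal E_a$ define
\begin{equation}\label{eq:N}
\bN_uZ=\omega(\xi_a,Z)\,u-\omega(u,Z)\,\xi_a .
\end{equation}
The form $\omega(\bN_uZ,Z')$ is skew-symmetric in $Z$ and $Z'$, so $\bN_u$ is compatible. This operator vanishes on $\VV_b$ for $b\neq a$. It takes values in the isotropic space $\R\xi_a\oplus\mathcal E_a\subset\VV_a$, on which it also vanishes. Therefore $\bN_u\bN_w=0$ for all $u,w\in\bigcup_a\mathcal E_a$. Moreover $\bN_uX_H=u$, because $\omega(\xi_a,X_H)=1$ and $\omega(u,X_H)=0$.

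Let $\HH$ consist of the operators
\begin{equation}\label{eq:K}
\bK=\sum_{a=1}^v\big(\lambda_a\bPi_a+\bN_{u_a}\big),
\end{equation}
where the $\lambda_a$ are functions and the $u_a$ are sections of $\mathcal E_a$. It is a commutative algebra of compatible operators and contains the $\bPi_a$. As $\bK X_H=\sum_a(\lambda_aX_a+u_a)$, it has rank $m$ and satisfies \eqref{eq:chain}.

It remains to compute the torsion. Put $\bN=\sum_a\bN_{u_a}$ and work in a product chart. All the matrices involved are block-diagonal, and the scalar parts of the blocks drop out of the commutators. From $\bN^2=0$ we get $\bN(\partial_Y\bN)=-(\partial_Y\bN)\bN$, whence
\[
\ad_{\bK}^2(\partial_Y\bK)=\ad_{\bN}^2(\partial_Y\bN)=-2\bN(\partial_Y\bN)\bN=2(\partial_Y\bN)\bN^2=0 .
\]
By Lemma \ref{lm:torsion}(d), $\bK$ is of level three.
\end{proof}

\begin{remark}\label{rm:explicit}
Where $\partial H/\partial p_{a,1}\neq0$ one can take $\xi_a=(\partial H/\partial p_{a,1})^{-1}\,\partial/\partial p_{a,1}$. The operator $\bK_\alpha$ of the chain is then \eqref{eq:K} with
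\[
\lambda_a=\frac{\partial H_\alpha/\partial p_{a,1}}{\partial H/\partial p_{a,1}},\qquad u_a=\bPi_a\big(X_{H_\alpha}-\lambda_aX_H\big).
\]
If all $r_a=1$, then $u_a=0$ and we recover the diagonal operators of \cite{RTTCNS} and \cite[Theorem 9]{RTT}.
\end{remark}

\section{Partial separability and Haantjes algebras of level two}\label{sec:5}

\subsection{Optimality of the level three}
Consider a partially separable family and fix a block $a$. We write the points of the product as $(x_a,y)$, where $y$ collects the other blocks. For a vector $Y$ tangent to the $y$-directions and sections $u,w$ of $\LL_a$, define the \textit{coupling form}
\[
S_Y(u,w)=\omega(\partial_Yu,w).
\]
It is tensorial and symmetric, because $\omega(u,w)=0$. It measures how the subspace $\LL_a(x_a,y)\subset T_{x_a}M_a$ turns when $y$ varies. If a block-diagonal compatible operator $\bK$ preserves $\LL_a$, the Leibniz rule gives
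\begin{equation}\label{eq:S1}
S_Y(\bK u,w)-S_Y(u,\bK w)=\omega\big((\partial_Y\bK)u,w\big).
\end{equation}

\begin{proposition}\label{pr:definite}
Let $(H_1,\ldots,H_m)$ be a chain for an adapted Haantjes structure. Suppose that some coupling form $S_Y$ is definite on $\LL_a(x_0)$. Then, near $x_0$, the algebra $\bPi_a\HH$ is spanned by $r_a$ projectors that do not depend on $y$. In particular it is semisimple.
\end{proposition}

\begin{proof}
Let $\bK\in\bPi_a\HH$. By \eqref{eq:transv} and compatibility, $\omega((\partial_Y\bK)\bK u,w)=\omega((\partial_Y\bK)u,\bK w)$. Applying \eqref{eq:S1} to both sides, we obtain
\begin{equation}\label{eq:S2}
S_Y(\bK^2u,w)-2S_Y(\bK u,\bK w)+S_Y(u,\bK^2w)=0 .
\end{equation}
If $\bK^2=0$ at $x_0$, then $S_Y(\bK u,\bK u)=0$ for all $u$. So $\bK$ vanishes on $\LL_a(x_0)$, and $\bK(x_0)=0$ by faithfulness. Thus $\bPi_a\HH_{x_0}$ has no nonzero nilpotent elements and is a product of copies of $\R$ and $\mathbb C$. A factor $\mathbb C$ would provide $\bK$ and $u\neq0$ with $\bK^2u=-u$. Then \eqref{eq:S2} would give $S_Y(u,u)+S_Y(\bK u,\bK u)=0$, which is impossible. Hence $\bPi_a\HH_{x_0}\cong\R^{r_a}$.

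By Proposition \ref{pr:DH}, its $r_a$ primitive projectors extend to projector fields $\bs P\in\HH$. Each $(\bI-\bPi_a)\bs P$ is a projector field vanishing at $x_0$, hence near $x_0$. So these fields form a basis of $\bPi_a\HH$. For any $y$-direction $Y'$, the identity $\bs P^2=\bs P$ and \eqref{eq:transv} give $\partial_{Y'}\bs P=2\bs P\,\partial_{Y'}\bs P$. Multiplying by $\bs P$ yields $\bs P\,\partial_{Y'}\bs P=0$, and so $\partial_{Y'}\bs P=0$.
\end{proof}

In Darboux coordinates a compatible operator has the form
\begin{equation}\label{eq:blocks}
\begin{bmatrix}\bs A&\bs B\\ \bs C&\bs A^T\end{bmatrix},\qquad\bs B^T=-\bs B,\quad\bs C^T=-\bs C .
\end{equation}
It preserves the graph $\{\delta\bs p=\bGa\,\delta\bs q\}$ of a symmetric matrix $\bGa$ if and only if
\begin{equation}\label{eq:MA}
\bs C+\bs A^T\bGa-\bGa\bs A-\bGa\bs B\bGa=0 .
\end{equation}

\begin{theorem}[Optimal level]\label{th:optimal}
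Fix a type $(\sigma_a,r_a)_{a=1}^v$ with $1\leq r_a\leq\sigma_a$.

\textup{(a)} If $v=1$, or if $r_a=1$ for all $a$, the structure \eqref{eq:K} is a Haantjes structure. So Theorem \ref{th:JH} holds for this type with level two in place of level three.

\textup{(b)} In every other case there is a partially separable family of polynomials of this type on $\R^{2n}$ which is not a chain for an adapted Haantjes structure on any open set, whatever the generator.
\end{theorem}

\begin{proof}
(a) If $v=1$, apply Lemma \ref{lm:torsion}(c). If all $r_a=1$, the blocks are scalar, and Lemma \ref{lm:torsion}(b) applies.

(b) We may assume $v\geq2$ and $r:=r_1\geq2$. Let $\bs\Delta_1=\mathrm{diag}[1,\ldots,r]$, and let $\bs\Delta_2$ be the $r\times r$ matrix with all entries equal to $1$. Put
\[
\bGa(t)=t\bI+t^3\bs\Delta_1+t^5\bs\Delta_2 .
\]
The derivative $\bGa'(t)$ is positive definite for all $t$. With $t=p_{2,1}$, consider the functions
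\begin{equation}\label{eq:counter}
H_{1,j}=p_{1,j}-\sum_{k=1}^r\Gamma_{jk}(t)\,q^{1,k}\quad(j\leq r),\qquad H_{a,j}=p_{a,j}\quad(a\geq2,\ j\leq r_a).
\end{equation}
They are independent, and they commute because $\bGa$ is symmetric. Replacing $t$ by $h_{2,1}$ in the equations $H_{1,j}=h_{1,j}$, we obtain separation equations of the prescribed type. The space $\LL_1$ is the graph of $\bGa(t)$ inside
\[
U=\Span\{\partial/\partial q^{1,j},\,\partial/\partial p_{1,j}:j\leq r\},
\]
and the coupling form $S_{\partial/\partial t}$ has matrix $\bGa'(t)$.

Suppose that \eqref{eq:counter} is a chain for an adapted Haantjes structure on some open set. Fix all coordinates but $t$. Proposition \ref{pr:definite} gives a compatible projector $\bs P$, independent of $t$, which preserves the graph of $\bGa(t)$ for all $t$ in an interval and is not scalar on it. Two such graphs span $U$, because $\bGa(t)-\bGa(t')$ is definite for $t\neq t'$. So $\bs P$ preserves $U$, its restriction has the form \eqref{eq:blocks}, and \eqref{eq:MA} holds as a polynomial identity in $t$. The coefficients of $1,t,t^2,t^3,t^5$ give, in turn,
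\begin{equation}\label{eq:coeff}
\bs C=0,\qquad\bs A^T=\bs A,\qquad\bs B=0,\qquad[\bs A,\bs\Delta_1]=0,\qquad[\bs A,\bs\Delta_2]=0 .
\end{equation}
Hence $\bs A$ is diagonal with equal entries, and $\bs P$ is scalar on $U$. This is a contradiction.
\end{proof}

\subsection{Algebras of maximal rank and their dependence on parameters}
A matrix function that commutes with its derivative need not have commuting values; see \cite{HMS} for this problem, which goes back to Schur. We show that this cannot happen for the algebras produced by chains of length $n$.

In the next two lemmas, $V$ is a symplectic vector space of dimension $2\sigma$. A \textit{maximal pair} $(\mathcal A,X)$ consists of a commutative algebra $\mathcal A$ of compatible operators on $V$ and a vector $X$, such that $\mathcal A$ and $L:=\mathcal AX$ both have dimension $\sigma$. By \eqref{eq:alt}, $L$ is Lagrangian and $X\in L^\perp=L$. Let $\mathcal Z$ be the space of compatible operators vanishing on $L$. These operators take values in $L^\perp=L$, so the product of any two of them is zero. They correspond to the skew forms on $V/L$, so $\dim\mathcal Z=\sigma(\sigma-1)/2$. Also $\mathcal A\cap\mathcal Z=0$.

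\begin{lemma}\label{lm:comm}
A compatible operator $\bs G$ satisfies $[\bs G,\bK]X=0$ for all $\bK\in\mathcal A$ if and only if $\bs G\in\mathcal A\oplus\mathcal Z$. In particular, every compatible operator that commutes with $\mathcal A$ preserves $L$.
\end{lemma}

\begin{proof}
The condition clearly holds on $\mathcal A\oplus\mathcal Z$. Conversely, if it holds for $\bs G$, then
\[
\omega(\bs GX,\bK X)=\omega(X,\bs G\bK X)=\omega(X,\bK\bs GX)=\omega(\bK X,\bs GX),
\]
so this number is zero for all $\bK\in\mathcal A$. Thus $\bs GX\in L$, that is, $\bs GX=\bs EX$ with $\bs E\in\mathcal A$. Then $(\bs G-\bs E)\bK X=\bK(\bs G-\bs E)X=0$ for all $\bK\in\mathcal A$, which means $\bs G-\bs E\in\mathcal Z$.
\end{proof}

\begin{lemma}[Rigidity]\label{lm:rigid}
Let $(\mathcal A(t),X(t))$, $0\leq t\leq1$, be a smooth family of maximal pairs, with a smooth basis $\bK_1(t),\ldots,\bK_\sigma(t)$ of $\mathcal A(t)$. Assume that $[\bK,\dot{\bK}]=0$ for every constant linear combination $\bK$ of the $\bK_j$. Then each element of $\mathcal A(0)$ commutes with $\mathcal A(t)$ and preserves $L(t)$, for all $t$.
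\end{lemma}

\begin{proof}
Polarizing the hypothesis and differentiating $[\bK_i,\bK_j]=0$, we get respectively
\[
[\bK_i,\dot{\bK}_j]+[\bK_j,\dot{\bK}_i]=0,\qquad[\bK_i,\dot{\bK}_j]-[\bK_j,\dot{\bK}_i]=0 .
\]
So $\dot{\bK}_j$ commutes with $\mathcal A(t)$. By Lemma \ref{lm:comm},
\[
\dot{\bK}_j=\bs E_j+\bs Z_j,\qquad\bs E_j\in\mathcal A(t),\quad\bs Z_j\in\mathcal Z(t).
\]
The operator $\bs Z_j$ also commutes with $\mathcal A(t)$. Both addends are continuous in $t$, since $\bs E_j$ is determined by $\bs E_jX=\dot{\bK}_jX$.

Fix $\bs G\in\mathcal A(0)$ and let $\bs F(t)=([\bs G,\bK_j(t)])_{j=1}^\sigma$, so that $\bs F(0)=0$. On the space of compatible operators, consider the linear map
\[
\Phi_t:\bs G'\longmapsto\big([\bs G',\bK_j(t)]X(t)\big)_{j=1}^\sigma .
\]
By Lemma \ref{lm:comm} its kernel is $\mathcal A(t)\oplus\mathcal Z(t)$, so its rank does not depend on $t$. Projecting $\bs G$ orthogonally onto this kernel, for an auxiliary Euclidean norm, we can write
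\[
\bs G=\bs E+\bs Z+\bs R,\qquad\bs E\in\mathcal A(t),\quad\bs Z\in\mathcal Z(t),\quad\|\bs R\|\leq c\,\|\bs F(t)\|,
\]
with $c$ independent of $t\in[0,1]$. Now $[\bs E,\bs Z_j]=0$ and $\bs Z\bs Z_j=\bs Z_j\bs Z=0$. Therefore
\[
\frac{\rd}{\rd t}[\bs G,\bK_j]=[\bs G,\bs E_j]+[\bs R,\bs Z_j].
\]
The first term is a linear combination of the components of $\bs F$ with bounded coefficients. Hence $\|\dot{\bs F}\|\leq c'\|\bs F\|$, and Gronwall's inequality gives $\bs F\equiv0$. By Lemma \ref{lm:comm}, $\bs G$ preserves $L(t)$.
\end{proof}

\subsection{Haantjes chains and Monge-Amp\`ere equations}
From now on $m=n$, so that $r_a=\sigma_a$; this is Case \textbf{I} of \cite{RTT}. We work near a point $x_0$. The complete integral \eqref{eq:W} is $W=\sum_aW_a(\bs q^a;\bs h)$, and $(\bs q,\bs h)$ are local coordinates on $M$. The space $\LL_a$ is the graph of the Hessian $\bGa_a=[\partial^2W_a/\partial\bs q^a\partial\bs q^a]$.

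Let $\bK$ be a compatible operator field on the factor $M_a$. Evaluate its blocks \eqref{eq:blocks} at $(\bs q^a,\partial W_a/\partial\bs q^a)$ and put $\bGa=\bGa_a$. Then \eqref{eq:MA} becomes a system of PDEs for $W_a$, affine in the minors of order one and two of the Hessian. We call it the \textit{Monge-Amp\`ere system of $\bK$}. It says that the two-form $\omega_a(\bK\,\cdot\,,\cdot\,)$ vanishes on the graph of $\rd W_a$, which is Lychagin's way of writing such equations \cite{KLR}. It does not contain $\bs h$.

\begin{theorem}[Haantjes chains of maximal rank]\label{th:MA}
Let $(H_1,\ldots,H_n)$ be partially separable near $x_0$, and let $H$ be a function of the $H_\alpha$. The following conditions are equivalent.

\textup{(i)} Near $x_0$, $H$ generates the chain $(H_1,\ldots,H_n)$ for a Haantjes structure $\HH$ whose operators are block-diagonal.

\textup{(ii)} Near the projection of $x_0$, each factor $(M_a,\omega_a)$ carries a Haantjes structure $\HH_a$ of class $\sigma_a$, with identity, such that $\dim\HH_aX_a=\sigma_a$ at $x_0$ and, for all $\bs h$ near $\bs H(x_0)$, the function $W_a(\,\cdot\,;\bs h)$ solves the Monge-Amp\`ere system of every $\bK\in\HH_a$.

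A structure as in \textup{(i)} is necessarily adapted, and one may take for $\HH_a$ its restriction to the slice through $x_0$.
\end{theorem}

\begin{proof}
Assume (i). At each point, $(\HH_x,X_H)$ is a maximal pair and $\bPi_a$ commutes with $\HH_x$. By Lemma \ref{lm:comm}, $\bPi_a=\bs E+\bs Z$ with $\bs E\in\HH_x$ and $\bs Z\in\mathcal Z$. Since $\bs E$ agrees with $\bPi_a$ on $\LL$, faithfulness gives $\bs E^2=\bs E$. So $\bs Z$ is a difference of commuting projectors, and $\bs Z=\bs Z^3=0$. Thus $\HH$ is adapted, and \eqref{eq:transv} holds for all its operators.

Write $x_0=(x_{a,0},y_0)$, and let $\HH_a$ be the restriction of $\bPi_a\HH$ to the slice $y=y_0$. By Lemma \ref{lm:torsion}(b) it is a Haantjes structure on $M_a$. It contains the identity and has class $\sigma_a$, and $\HH_aX_a=\LL_a$ at $x_0$. Fix $(x_a,y)$ near $x_0$, and let $y(t)$ run along the segment from $y_0$ to $y$. On the fixed vector space $T_{x_a}M_a$, the pairs
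\[
\big(\bPi_a\HH_{(x_a,y(t))},\,X_a(x_a,y(t))\big)
\]
are maximal, and by \eqref{eq:transv} they satisfy the hypothesis of Lemma \ref{lm:rigid}. Hence the fibre of $\HH_a$ at $x_a$ preserves $\LL_a(x_a,y)$. As $(x_a,y)$ is arbitrary, \eqref{eq:MA} holds for all $(\bs q^a,\bs h)$ near the base point. This proves (ii).

Assume (ii). Extend the operators of $\HH_a$ by zero to the other blocks, and let $\HH$ be the $C^\infty(M)$-module that they generate. It is a commutative algebra of compatible operators, of rank $n$. For $\bK\in\HH$, the restriction of $\bK^{(a)}$ to any slice is a section of $\HH_a$. For a $y$-direction $Y$, the derivative $\partial_Y\bK^{(a)}$ also takes values in $\HH_a$, so it commutes with $\bK^{(a)}$. By Lemma \ref{lm:torsion}(b), $\bK$ is a Haantjes operator. The Monge-Amp\`ere systems say that $\HH$ preserves $\LL$. Hence $\HH X_H\subseteq\LL$, with equality at $x_0$ and therefore near it. This is \eqref{eq:chain}.
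\end{proof}

Condition (ii) is restrictive.

\begin{corollary}\label{cor:generic}
Let $m=n$.

\textup{(a)} Under the conditions of Theorem \ref{th:MA}, the coupling forms $S_Y$ at $x_0$ span a subspace of dimension at most $\sigma_a$ in the $\sigma_a(\sigma_a+1)/2$-dimensional space of symmetric forms on $\LL_a$.

\textup{(b)} If $1<v<n$, there is a nonzero polynomial on the space of $7$-jets of separated functions $W=\sum_aW_a(\bs q^a;\bs h)$ that vanishes whenever the conditions of Theorem \ref{th:MA} hold for some $H$. Thus they fail for an open dense set of jets.
\end{corollary}

\begin{proof}
(a) For $\bK\in\HH_a$ we have $\partial_Y\bK=0$, so \eqref{eq:S1} gives $S_Y(\bK X_a,w)=S_Y(X_a,\bK w)$. Hence $S_Y$ is determined by the linear form $S_Y(X_a,\,\cdot\,)$ on $\LL_a$.

(b) Assume $\sigma_1\geq2$. Regard \eqref{eq:MA}, with $\bGa=\bGa_1$, as a linear system for a compatible operator on $T_{x_{1,0}}M_1$. Adjoin its derivatives with respect to $p_{2,1}$ at $x_0$, up to order five, the operator being kept constant. The coefficients of the enlarged system are rational functions of the $7$-jet of $W$. For the family \eqref{eq:counter} at $t=0$, the system is \eqref{eq:coeff} and has only scalar solutions. So a minor whose size is one less than the number of unknowns is a nonzero rational function. It vanishes when (ii) holds, since the space of solutions then has dimension at least $\sigma_1\geq2$. Its numerator is the required polynomial.
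\end{proof}

For the simplest non-semisimple algebras the torsion disappears from the criterion.

\begin{corollary}\label{cor:Lambda}
Let $(H_1,\ldots,H_n)$ be partially separable near $x_0$. The following conditions are equivalent.

\textup{(i)} Near $x_0$ the family is a chain for an adapted Haantjes structure in which every block of every operator has the form $\lambda\bI+\bN$, with $\bN^2=0$.

\textup{(ii)} Each factor $M_a$ carries a Lagrangian distribution $\Lambda_a$, not necessarily integrable, such that $\dim\big(\Lambda_a(x_a)\cap\LL_a(x_a,y)\big)=\sigma_a-1$ for all $(x_a,y)$ near $x_0$.
\end{corollary}

\begin{proof}
Assume (i). If $\sigma_a=1$, take any line field on $M_a$ that is transversal to $\LL_a(x_0)$ at the base point. Let $\sigma_a\geq2$, and take for $\HH_a$ the restriction to the slice. Then $\HH_a=\R\bI\oplus\mathfrak n$, where $\mathfrak n$ is the bundle of traceless elements. These have square zero and commute, so $\mathfrak n^2=0$. Hence the span $\Lambda_a$ of their images is isotropic. It contains $\mathfrak nX_a$, which near $x_0$ is a hyperplane of $\LL_a$. It is not contained in $\LL_a$: otherwise $\omega(\bN X_a,Z)=\omega(X_a,\bN Z)=0$ for all $\bN\in\mathfrak n$ and all $Z$, that is, $\mathfrak nX_a=0$. So $\Lambda_a$ has constant rank $\sigma_a$ and $\Lambda_a\cap\LL_a=\mathfrak nX_a$.

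Assume (ii). Choose a linear combination $H$ of the $H_\alpha$ such that $X_a\notin\Lambda_a$ at $x_0$ for all $a$. Choose a section $\xi_a$ of $\Lambda_a$ over $M_a$ with $\omega(\xi_a,X_a)\neq0$ at $x_0$. Let $\mathfrak n$ be the bundle of the operators \eqref{eq:N} with $u\in\Lambda_a$. It has rank $\sigma_a-1$ and $\mathfrak n^2=0$. By Lemma \ref{lm:torsion}(c), $\HH_a=\R\bI\oplus\mathfrak n$ is a Haantjes structure on $M_a$. Near $x_0$, formula \eqref{eq:N} gives $\mathfrak nX_a=\Lambda_a\cap X_a^\perp$. This space contains $\Lambda_a\cap\LL_a$ and has the same dimension, so the two coincide. Therefore $\HH_aX_a=\LL_a$, and $\LL_a$ is invariant under $\HH_a$. The structure built from the $\HH_a$ in the proof of Theorem \ref{th:MA} satisfies (i).
\end{proof}

\begin{remark}
For $\sigma_a=2$, every non-semisimple algebra of dimension two with identity is of this kind. Condition (ii) then says that all the functions $W_a(\,\cdot\,;\bs h)$ solve the \textit{parabolic} Monge-Amp\`ere equation associated with $\Lambda_a$; see \cite{CV} for this correspondence. For instance, $\Lambda=\Span\{\partial_{q^1}+p_2\partial_{p_1},\partial_{p_2}\}$ gives the heat equation $W_{q^1q^1}=W_{q^2}$. Any complete integral in which the addend $W_1(q^1,q^2;\bs h)$ solves the heat equation, and the other blocks have one degree of freedom, thus defines a system with a non-semisimple Haantjes chain.
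\end{remark}

\section{Examples of partially separable Hamiltonian models}\label{sec:6}

\subsection{The Jacobi-Calogero system with any number of particles}
Let $\bs L$ be Moser's Lax matrix of the rational $n$-particle system \cite{Moser}, with $H=\frac12\tr\bs L^2$. Write $\bs L=\bs L_0+(P/n)\bI$, where $P$ is the total momentum. The matrix $\bs L_0$ depends only on the relative variables. The integrals $\tr\bs L^k$, $k\leq n$, are related by a triangular change to $P$ and $\tr\bs L_0^k$, $2\leq k\leq n$. So the system is partially separable for the splitting into relative variables and centre of mass, and $\LL_a$ and $X_a$ do not depend on the other block.

On the set where $P\neq0$ and the integrals are independent, choose the fields $\xi_a$ of Theorem \ref{th:JH} independent of the other block as well. For a $y$-direction $Y$ we then have $\partial_Y\bN_u=\bN_{\partial_Yu}$, so the operators \eqref{eq:K} satisfy \eqref{eq:transv}. By Lemma \ref{lm:torsion}(b) and (c) they form a Haantjes structure of class $n$, which is non-semisimple for $n\geq3$. A structure of this kind was found for $n=3$ in \cite[Section 6.1]{RTT}, by solving the torsion equations directly.

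\subsection{A free motion without Haantjes chains}
In Euclidean three-space, with cylindrical coordinates $(\rho,z,\varphi)$, put $y=p_\varphi$ and $J=zp_\rho-\rho p_z$. The functions
\[
H=\frac12\Big(p_\rho^2+p_z^2+\frac{y^2}{\rho^2}\Big),\qquad F=\frac12\Big(J^2+y^2+\frac{y^2z^2}{\rho^2}\Big)+yp_z,\qquad y
\]
are in involution. Indeed, in terms of the angular momentum $\bs\ell$ we have $y=\ell_z$ and $F=\frac12|\bs\ell|^2+\ell_zp_z$. Commuting quadratic integrals of this kind are classified in \cite{MS}. Since $\varphi$ is cyclic, the family is partially separable, wherever it is independent, for the blocks $(\rho,z,p_\rho,p_z)$ and $(\varphi,y)$. Remark \ref{rm:explicit} gives its chain of level three explicitly.

\begin{proposition}
There is no open set on which $(H,F,y)$ is a chain for a Haantjes structure that is block-diagonal for this splitting, whatever the generator.
\end{proposition}

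\begin{proof}
Suppose there is one. Shrink it so that $zJp_\rho p_z\neq0$, and let $\HH_1$ be the structure of class two given by Theorem \ref{th:MA}. Let $\rd_1$ be the differential in the first block, and put $\alpha=p_\rho\rd p_\rho+p_z\rd p_z$. Then
\[
\rd_1H=\alpha-\frac{y^2}{\rho^3}\,\rd\rho,\qquad\rd_1F=J\,\rd J+y\,\rd p_z+y^2\,\frac z\rho\,\rd\Big(\frac z\rho\Big).
\]
The plane $\LL_1$ is the common kernel of these forms. So for $\bK\in\HH_1$, the two-form $\omega_{\bK}=\omega_1(\bK\,\cdot\,,\cdot\,)$ satisfies $\omega_{\bK}\wedge\rd_1H\wedge\rd_1F=0$ for all $y$ in an interval. The coefficients of $y^4,y^3,y,1$ in $\rd_1H\wedge\rd_1F$ are
\[
-\frac z{\rho^5}\,\rd\rho\wedge\rd z,\qquad-\frac1{\rho^3}\,\rd\rho\wedge\rd p_z,\qquad p_\rho\,\rd p_\rho\wedge\rd p_z,\qquad J\,\alpha\wedge\rd J .
\]
They are independent, since only the last one has a $\rd p_\rho\wedge\rd z$ component, equal to $Jp_\rho^2$. The admissible two-forms therefore span a space of dimension at most $6-4=2$. This space contains $\omega_1$ and $\alpha\wedge\rd\rho$. As $\HH_1$ has rank two, it contains the operator $\bK$ with $\omega_{\bK}=\alpha\wedge\rd\rho$.

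The image of $\bK$ is spanned by $\partial_{p_\rho}$ and $p_\rho\partial_\rho+p_z\partial_z$. This plane is symplectic, since $p_\rho\neq0$, and $\ker\bK$ is its symplectic complement. So $\bK$ is invertible on its image, and the image is integrable by Lemma \ref{lm:torsion}(a). But the bracket of the two fields is $\partial_\rho$, which does not lie in their span when $p_z\neq0$.
\end{proof}

By Theorem \ref{th:optimal}(a), three is the smallest number of degrees of freedom for which such an example exists. It also shows that the Haantjes condition on $\HH_a$ cannot be dropped from Theorem \ref{th:MA}(ii): here $W_1$ does solve a Monge-Amp\`ere equation free of $\bs h$, namely the one defined by $\alpha\wedge\rd\rho$.

\section{Open problems and future perspectives}\label{sec:7}

At level three, Theorem \ref{th:JH} covers all types of partial separation. Two questions about level two are not answered here.

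The first concerns individual systems having a block with $1<r_a<\sigma_a$. Theorem \ref{th:optimal} shows that a Haantjes chain may fail to exist, and \eqref{eq:S2} is a necessary condition for one. We have no exact criterion of the kind of Theorem \ref{th:MA}, because Lemma \ref{lm:rigid} uses that $L$ is Lagrangian.

The second concerns the structures $\HH_a$ on a single factor. Corollary \ref{cor:Lambda} treats those whose nilpotent elements have square zero. Normal forms for longer Jordan chains, which would be a symplectic counterpart of \cite{BKM}, would make the Monge-Amp\`ere systems of Theorem \ref{th:MA} explicit in further cases.

\appendix
\section{Proof of Lemma \ref{lm:torsion}}\label{ap:A}

We use the polynomial representation of torsions due to Bogoyavlenskij \cite{Bog}; see also \cite{RTTJNS}. On $\R$-bilinear vector-valued maps $T$, consider the three commuting operations
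\[
R_0T=\bK\circ T,\qquad R_1T=T(\bK\,\cdot\,,\cdot\,),\qquad R_2T=T(\,\cdot\,,\bK\,\cdot\,).
\]
By definition, $\tau^{(\ell)}_{\bK}=(R_0-R_1)^\ell(R_0-R_2)^\ell\,\tau^{(0)}_{\bK}$.

(a) For sections $X,Y$ of $\ker\bPi$, the expression $B(X,Y)=\bPi[X,Y]$ is tensorial. Since $\bPi$ commutes with $\bK$, the hypothesis gives $(R_0-R_1)^\ell(R_0-R_2)^\ell B=0$. On $\mathrm{Hom}(\ker\bPi\otimes\ker\bPi,\operatorname{im}\bPi)$, the eigenvalues of $R_0-R_1$ and of $R_0-R_2$ are differences of an eigenvalue of $\bK$ on $\operatorname{im}\bPi$ and one on $\ker\bPi$. Both operations are thus invertible, and $B=0$.

For the other parts we work in a chart and put $Q(X,Y)=(\partial_Y\bK)X$. On constant vector fields,
\[
\tau^{(1)}_{\bK}(X,Y)=\bK(\partial_Y\bK)X-(\partial_{\bK Y}\bK)X-\bK(\partial_X\bK)Y+(\partial_{\bK X}\bK)Y .
\]
This is the skew-symmetrization of $(R_0-R_2)Q$. The operation $(R_0-R_1)(R_0-R_2)$ commutes with the exchange of the two arguments. Hence
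\begin{equation}\label{eq:T}
\begin{gathered}
\tau^{(\ell)}_{\bK}(X,Y)=T_\ell(X,Y)-T_\ell(Y,X),\qquad T_\ell=(R_0-R_2)^\ell Q_\ell,\\
Q_\ell(X,Y):=\big((R_0-R_1)^{\ell-1}Q\big)(X,Y)=\ad_{\bK}^{\ell-1}(\partial_Y\bK)\,X .
\end{gathered}
\end{equation}

(b) Let $X$ be tangent to $M_a$ and $Y$ to $M_b$. Then $T_2(X,Y)$ is tangent to $M_a$, and $T_2(Y,X)$ to $M_b$. For $a=b$, formula \eqref{eq:T} gives the torsion of $\bK^{(a)}$ on the slice. For $a\neq b$, the torsion vanishes on $(X,Y)$ if and only if both $T_2(X,Y)$ and $T_2(Y,X)$ do. On $TM_a\otimes TM_b$, the tensor $T_2$ is obtained by applying $(R_0-R_2)^2$ to
\[
Q_2(X,Y)=[\bK^{(a)},\partial_Y\bK^{(a)}]X .
\]
So \eqref{eq:transv} implies $T_2=0$ there. The converse holds where $R_0-R_2$ is invertible on $\mathrm{Hom}(TM_a\otimes TM_b,TM_a)$, that is, where the two blocks have disjoint spectra.

(c) The function $\lambda$ cancels in $R_0-R_2$, so we may compute $R_0$ and $R_2$ with $\bN$ in place of $\bK$. Then $(R_0-R_2)^2=-2R_2R_0$. Moreover $Q_2(X,Y)=[\bN,\partial_Y\bN]X=2\bN(\partial_Y\bN)X$, which is annihilated by $R_0$. Thus $T_2=0$.

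(d) The hypothesis says that $Q_3=0$, so $\tau^{(3)}_{\bK}=0$ by \eqref{eq:T}. \qed

\end{document}
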